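\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Wave equations with measurable coefficients]{Wave equations with measurable time-dependent coefficients and compactly supported data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we prove that strictly hyperbolic wave equations whose coefficients are bounded measurable functions of time have smooth solutions with compact support, in every space dimension. The Cauchy data of such solutions are dense in the test functions on any open set. No regularity is assumed, although well-posedness in a non-quasi-analytic class requires in general a Dini condition. The result extends to second order Hermitian systems, to integrable coefficients which degenerate at the same rate in all directions, and to arbitrary integrable lower order terms. The proof combines a quasi-symmetriser built from a Weyl matrix with a multiplier theorem of Beurling--Malliavin type in several variables. We also show that the result fails for equations with a mixed derivative.
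\end{abstract}

\maketitle

\section{Introduction}
In this paper we look for compactly supported solutions of the Cauchy problem
\begin{equation}\label{CP}
\left\{\begin{array}{l}
\partial_t^2u+A(t,D_x)u+B(t,D_x)u+B_{n+1}(t)\partial_tu=0,\\[2pt]
u(0,x)=g_1(x),\qquad \partial_tu(0,x)=g_2(x),
\end{array}\right.
\end{equation}
where $(t,x)\in[0,T]\times\R^n$, $u(t,x)\in\C^m$, $D_x=-i\partial_x$, and
\[
A(t,\xi)=\sum_{j,l=1}^nA_{jl}(t)\xi_j\xi_l,\qquad B(t,\xi)=B_0(t)+\sum_{j=1}^nB_j(t)\xi_j .
\]
All coefficients are $m\times m$ matrices with entries in $L^1(0,T)$, and the matrices $A_{jl}=A_{lj}$ are Hermitian. A solution is a function $u\in C^1([0,T];H^s)$, for some $s\in\R$, satisfying the equation in the sense of distributions. The basic case is the wave equation
\begin{equation}\label{we}
\partial_t^2u-\sum_{j,l=1}^na_{jl}(t)\partial_{x_j}\partial_{x_l}u=0,\qquad \sum_{j,l=1}^n a_{jl}(t)\xi_j\xi_l\ge0 .
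\end{equation}

It has long been known that less regular coefficients in \eqref{we} require more regular data. Colombini, De Giorgi and Spagnolo \cite{CDS} proved that integrability of the coefficients suffices for analytic well-posedness. They also proved that a strictly hyperbolic equation with $C^\alpha$ coefficients is well-posed in the Gevrey classes of order $s<1/(1-\alpha)$, and that this index cannot be improved. For weakly hyperbolic equations with $C^k$ coefficients the range is $s<1+k/2$, by Colombini, Jannelli and Spagnolo \cite{CJS}. Ghisi and Gobbino showed that the pathologies of \cite{CDS} are residual \cite{GG1}, and recently constructed special speeds of low Sobolev regularity for which no derivatives are lost \cite{GG2}. For still rougher coefficients Garetto and Ruzhansky \cite{GR2} introduced very weak solutions, which are nets of solutions to regularised problems.

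Analytic data cannot be localised. It is therefore natural to ask whether an equation \eqref{we} with merely continuous, or merely bounded, coefficients has any non-zero solution with compact support. We consider this question with three aims:
\begin{itemize}
\item[(A)] to assume no regularity in $t$, in any dimension and for anisotropic principal parts;
\item[(B)] to allow systems, vanishing speeds and lower order terms;
\item[(C)] to obtain a dense set of data, with supports as small as we wish.
\end{itemize}

The closest earlier result is due to Cicognani and Colombini.

\begin{thm}[\cite{CC}]\label{thmCC}
Let \eqref{we} be strictly hyperbolic, and let its coefficients have a modulus of continuity $\varpi$ with $\int_0^1\varpi(r)\,dr/r<\infty$. Then the Cauchy problem is well-posed in a non-quasi-analytic class of ultradifferentiable functions.
\end{thm}

When the integral diverges, they give examples which are well-posed only in quasi-analytic classes. Beyond the Dini condition, therefore, our question cannot be answered by well-posedness in one of these classes, and to our knowledge it has remained open. We show that the answer is positive with no modulus of continuity at all.

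We assume that there are $c_A>0$ and a non-negative function $\lambda\in L^1(0,T)$ such that
\begin{equation}\label{H}
c_A\lambda(t)|\xi|^2I\le A(t,\xi)\le\lambda(t)|\xi|^2I
\end{equation}
for almost all $t$ and all $\xi\in\R^n$. This holds for every uniformly strictly hyperbolic equation \eqref{we} with bounded coefficients, and for every equation \eqref{we} if $n=1$.

\begin{thm}\label{main}
Let $n,m\ge1$ and assume \eqref{H}. Then there are functions $\phi_j\in C_0^\infty(\R^n)$, $j\ge1$, supported in $\{|x|\le1/j\}$, such that:
\begin{itemize}
\item[(i)] $\phi_j*g\to g$ in $C_0^\infty(\R^n)$ for every $g\in C_0^\infty(\R^n)$;
\item[(ii)] for every $j$ and all $f_1,f_2\in\mathcal E'(\R^n)^m$, the problem \eqref{CP} with $g_l=\phi_j*f_l$ has a unique compactly supported solution. It belongs to $C^1([0,T];C^\infty(\R^n))$, and for all $s,s'\in\R$ and $t\in[0,T]$,
\[
\|u(t)\|_{H^s}+\|\partial_tu(t)\|_{H^s}\le C_{j,s,s'}\big(\|f_1\|_{H^{s'}}+\|f_2\|_{H^{s'}}\big).
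\]
\end{itemize}
In particular, for every open set $\mathcal O\subset\R^n$, the data for which \eqref{CP} has a compactly supported solution, smooth in $x$, are dense in $C_0^\infty(\mathcal O)^{2m}$.
\end{thm}

Hyperbolicity alone does not imply this conclusion.

\begin{thm}\label{counter}
Let $c=0$ or $c=1$. There is a real function $b\in L^\infty(0,T)$, continuous on $[0,T]$ if $c=0$, such that the only compactly supported solution of
\begin{equation}\label{mixed}
\partial_t^2u-2b(t)\partial_t\partial_xu+(b(t)^2-c^2)\partial_x^2u=0,\qquad x\in\R,
\end{equation}
is $u=0$.
\end{thm}

Note that \eqref{mixed} is weakly hyperbolic for $c=0$ and uniformly strictly hyperbolic for $c=1$.

Let us explain the difficulties. We need entire functions of small exponential type whose decay on $\R^n$ compensates the growth of $\widehat u(t,\xi)$. No monotone bound for this growth is good enough. In one variable such functions are supplied by the theorem of Beurling and Malliavin \cite{BM}. In several variables, multiplier theorems are known for radial weights and weights with suitable radial majorants (Vasilyev \cite{V}, Bergman \cite{Be}, Wei \cite{W}), and for weights satisfying symbol estimates (Cohen \cite{Co}). The growth produced by an anisotropic equation is not radial and need not satisfy symbol estimates. We show instead that it is dominated by a positive pluriharmonic function, and we prove a multiplier theorem under this hypothesis (Theorem \ref{mult}).

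Several ideas come from earlier work. Quasi-symmetrisers are due to D'Ancona and Spagnolo \cite{DS}. Estimating lower order terms against a quasi-symmetriser by their size alone is a technique of Garetto and Ruzhansky \cite{GR1}. Our quasi-symmetriser is built from a Weyl matrix, and the trace identity behind \eqref{K} is familiar from Kotani theory \cite{KS}. As in \cite{Co}, we first construct a plurisubharmonic function and then apply H\"ormander's $L^2$ estimate. Enlarging the weight to a slowly varying one is also the idea of Nazarov's lemma in \cite{MNH}.

The paper is organised as follows. Section \ref{SEC:ex} contains examples. In Section \ref{SEC:qs} we define the quasi-symmetriser, and in Section \ref{SEC:en} we prove the energy estimate. Sections \ref{SEC:ph} and \ref{SEC:mu} are devoted to the multiplier theorem. Theorems \ref{main} and \ref{counter} are proved in Section \ref{SEC:wp}, which closes with a remark on condition \eqref{H}.

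\section{Examples}\label{SEC:ex}

\subsection*{Example 1}
Let $E\subset[0,T]$ be any measurable set. Let the matrix $(a_{jl}(t))$ in \eqref{we} equal one positive definite matrix on $E$ and another one off $E$. The medium then switches between two anisotropic states in an arbitrary way, and \eqref{H} holds with constant $\lambda$. Theorem \ref{main} applies in the same way to the strictly hyperbolic counterexamples of \cite{CDS,CC}.

\subsection*{Example 2}
Consider the weakly hyperbolic equation
\[
\partial_t^2u-a(t)\Delta u+\sum_{j=1}^nb_j(t)\partial_{x_j}u+b_{n+1}(t)\partial_tu+b_0(t)u=0,
\]
with integrable coefficients and $a\ge0$. Here \eqref{H} holds with $\lambda=a$. The function $a$ may be unbounded and may vanish on any measurable set. No Levi condition is imposed on the complex coefficients $b_j$.

\subsection*{Example 3}
The system of linear elasticity
\[
\partial_t^2u_p=\sum_{j,q,l=1}^nc_{pjql}(t)\partial_{x_j}\partial_{x_l}u_q,\qquad p=1,\dots,n,
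\]
satisfies \eqref{H} if the real coefficients $c_{pjql}=c_{qlpj}$ are bounded and measurable and fulfil the Legendre--Hadamard condition uniformly in $t$.

\section{The quasi-symmetriser}\label{SEC:qs}

We first describe the complex frequencies that we use. We write $\zeta=\xi+i\eta\in\C^n$ and $e_\xi=\xi/|\xi|$. The dot denotes the bilinear product, $\zeta^2=\zeta\cdot\zeta$, and $(\cdot,\cdot)$ is the Hermitian product. Set
\[
y=y(\zeta)=|\Im\sqrt{\zeta^2}|.
\]
Where $y>0$, let $z$ be the square root of $\zeta^2$ with $\Im z=y$, and let $\theta=\zeta/z$. Both are holomorphic in $\zeta$, and $\theta^2=1$. With $d=|z||\Im\theta|$ we have
\[
|\xi|^2=(\Re z)^2+d^2,\qquad|\eta|^2=y^2+d^2,\qquad\xi\cdot\eta=y\Re z .
\]
Hence
\begin{equation}\label{phi}
\varphi(\zeta):=\Big(1-\frac{y^2}{|\eta|^2}\Big)^{1/2}=\frac d{|\eta|}=\frac{|\xi|\sin\angle(\xi,\eta)}{(|\xi|^2+y^2)^{1/2}}.
\end{equation}
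For $0<a\le1/10$ we define the open cone
\[
\Omega_a=\{\zeta\in\C^n:\ \eta\ne0,\ \varphi(\zeta)<a\}.
\]
It contains all points $ze$ with $\Im z>0$ and $e$ a real unit vector. On $\Omega_a$ the function $y$ is pluriharmonic, $y\le|\eta|\le1.01y$ and $|\theta|\le2$.

For a matrix $M$ we write $\Im M=(M-M^*)/2i$.

\begin{lem}\label{diss}
If $a$ is small enough, then $\Im(A(t,\zeta)/z)\ge0$ for $\zeta\in\Omega_a$.
\end{lem}
\begin{proof}
Let $\theta=\theta_1+i\theta_2$. Then $1\le|\theta_1|\le2$ and $|z||\theta_2|\le2ay$. The Hermitian matrix $A(t;\theta_1,\theta_2)=\sum A_{jl}\theta_{1,j}\theta_{2,l}$ has norm at most $\lambda|\theta_1||\theta_2|$. Therefore
\begin{align*}
\Im(zA(t,\theta))&=y\big(A(t,\theta_1)-A(t,\theta_2)\big)+2(\Re z)A(t;\theta_1,\theta_2)\\
&\ge\lambda y(c_A-4a^2-8a)I.\qedhere
\end{align*}
\end{proof}

Fix such an $a$. Let $\nu(t)=1+\lambda(t)+\sum_{j=0}^{n+1}\|B_j(t)\|$, and for $\zeta\in\Omega_a$ put
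\[
P=z+i\nu(t),\qquad S=A(t,\zeta)/z+i\nu(t)I .
\]
Thus $\Im P\ge\nu$ and $\Im S\ge\nu I$. Let the $m\times m$ matrices $X,Z$ solve
\[
X'=PZ,\qquad Z'=-SX,\qquad X(0)=I,\quad Z(0)=-iI.
\]
They are holomorphic in $\zeta$. The matrix $N=-\Im(X^*Z)$ satisfies
\[
N(0)=I,\qquad N'=X^*(\Im S)X+(\Im P)Z^*Z\ge0.
\]
So $N\ge I$, and in particular $X$ is invertible. Since
\[
(X+iZ)^*(X+iZ)=(X-iZ)^*(X-iZ)+4N,
\]
the function
\begin{equation}\label{hA}
h_A(\zeta)=\log\big|\det\tfrac12(X+iZ)(T,\zeta)\big|
\end{equation}
is pluriharmonic on $\Omega_a$, and $2h_A\ge\log\det N(T)\ge0$.

The Weyl matrix $M=-ZX^{-1}$ solves $M'=S+PM^2$ with $M(0)=iI$. Its imaginary part $Y=\Im M$ is positive definite, because $X^*YX=N$. We set
\begin{equation}\label{K}
K=(\log\det N)'=\tr\big(Y^{-1}(\Im S+(\Im P)M^*M)\big),
\end{equation}
so that $K\ge0$ and $\int_0^TK\,dt\le2h_A$. For $V=(V_1,V_2)\in\C^{2m}$ we define the quasi-symmetriser $Q=Q(t,\zeta)$ and the form $D$ by
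\begin{align*}
(QV,V)&=(Y^{-1}w,w)-\Im(V_2,V_1),\qquad w=V_2+MV_1,\\
D(V)&=((\Im S)V_1,V_1)+(\Im P)|V_2|^2 .
\end{align*}

\begin{proposition}\label{propQ}
\leavevmode
\begin{itemize}
\item[(i)] $Q>0$, and $Q(0,\zeta)\le3I$.
\item[(ii)] $\nu|V|^2\le D(V)\le4K(QV,V)$.
\item[(iii)] Let $V(t)$ be absolutely continuous, and put $F_1=V_1'-PV_2$, $F_2=V_2'+SV_1$. Then
\[
\frac d{dt}(QV,V)\le\frac32\big(D(V)+\mathcal F\big),\qquad\mathcal F=\frac{|F_1|^2}{\Im P}+((\Im S)^{-1}F_2,F_2).
\]
\end{itemize}
\end{proposition}
\begin{proof}
Put $\alpha_1=|Y^{1/2}V_1|$ and $\alpha_2=|Y^{-1/2}w|$. Then
\[
(QV,V)=\alpha_1^2+\alpha_2^2-\Im(w,V_1)\ge\tfrac12(\alpha_1^2+\alpha_2^2).
\]
Together with $M(0)=iI$ this gives (i).

Let $L=\|MY^{-1/2}\|$, so that $L^2\le\tr(Y^{-1}M^*M)$. From $|Y^{1/2}v|^2=\Im(Mv,v)\le L|Y^{1/2}v||v|$ we get $\|Y^{1/2}\|\le L$. Hence
\[
|V_2|\le|w|+|MV_1|\le L(\alpha_1+\alpha_2).
\]
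Also $((\Im S)V_1,V_1)\le\tr(Y^{-1}\Im S)\alpha_1^2$, and (ii) follows.

The equation for $M$ gives
\begin{align*}
w'&=PMw+MF_1+F_2,\\
Y'&=\Im S+(\Im P)MM^*+PMY+Y(PM)^*.
\end{align*}
With $v=Y^{-1}w$ we obtain
\begin{align*}
(Y^{-1}w,w)'&=2\Re(w',v)-(Y'v,v)\\
&=2\Re(F_1,M^*v)-(\Im P)|M^*v|^2+2\Re(F_2,v)-((\Im S)v,v),
\end{align*}
which is at most $\mathcal F$. Finally,
\[
-\Im(V_2,V_1)'=D(V)-\Im(F_2,V_1)-\Im(V_2,F_1)\le\tfrac32D(V)+\tfrac12\mathcal F.
\]
Adding the two estimates proves (iii).
\end{proof}

\section{The first order system and its energy}\label{SEC:en}

Let $\xi\in\R^n$ with $r=|\xi|\ge1$. After a Fourier transform in $x$, the equation in \eqref{CP} becomes the following system for $V=(\widehat u,r^{-1}\partial_t\widehat u)$:
\begin{equation}\label{syst}
V_1'=rV_2,\qquad V_2'=-rA(t,e_\xi)V_1-r^{-1}B(t,\xi)V_1-B_{n+1}(t)V_2 .
\end{equation}

\begin{proposition}\label{energy}
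Every solution of \eqref{syst} satisfies, for all $s>0$ and $t\in[0,T]$,
\[
|V(t)|\le(5|\xi|)^{1/2}\exp\big(30h_A(\xi+ise_\xi)\big)|V(0)|.
\]
\end{proposition}
\begin{proof}
We use the energy $E=(QV,V)$ at $\zeta=(r+is)e_\xi$. There $P=r+i\Im P$ and $S=rA(t,e_\xi)+i\Im S$. Hence
\[
F_1=-i(\Im P)V_2,\qquad|F_2-i(\Im S)V_1|\le\nu|V|,
\]
and so $\mathcal F\le2D(V)+2\nu|V|^2\le4D(V)$. Proposition \ref{propQ} gives $E'\le30KE$. By Gronwall's lemma and \eqref{K},
\[
\int_0^T\nu|V|^2dt\le4\int_0^TKE\,dt\le e^{60h_A(\zeta)}|V(0)|^2 .
\]
It remains to note that $|V'|\le2r\nu|V|$, whence $|V(t)|^2\le|V(0)|^2+4r\int_0^T\nu|V|^2dt$.
\end{proof}

\section{Estimates for pluriharmonic functions}\label{SEC:ph}

This section and the next are independent of the equation. Their purpose is to prove the following theorem.

\begin{thm}\label{mult}
Let $h\ge0$ be pluriharmonic on $\Omega_a$, and set
\[
\omega(\xi)=\inf_{s\ge1}\big(s+h(\xi+ise_\xi)\big),\qquad\omega(0)=0 .
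\]
Then there are $\phi_j\in C_0^\infty(\R^n)$, supported in $\{|x|\le1/j\}$, such that the functions $\widehat\phi_j$ are uniformly bounded on $\R^n$, converge to $1$ pointwise, and satisfy
\[
|\widehat\phi_j(\xi)|\le C_{j,l}(1+|\xi|)^{-l}e^{-\omega(\xi)}\qquad\text{for all }\xi\in\R^n,\ l\ge0 .
\]
\end{thm}

Replacing $h$ by $h(\zeta)+h(\bar\zeta)$, we assume that $h(\bar\zeta)=h(\zeta)$. Unless otherwise indicated, positive constants $C,c$ depend only on $n$, $a$ and $h$. We write $f\asymp g$ if $cg\le f\le Cg$.

\subsection{Herglotz representations}
Let $a'<a$. Since $\nabla y$ is bounded on $\Omega_a$, each $\zeta\in\Omega_{a'}$ is the centre of a ball of radius $c_{a'}y$ contained in $\Omega_a$. Harnack's inequality gives
\begin{equation}\label{harn}
|\nabla h|\le C_{a'}h/y\qquad\text{on }\Omega_{a'}.
\end{equation}
The function $F=2i\,\theta\cdot\partial_\zeta h$ is holomorphic on $\Omega_a$. For fixed $\theta$ we have $dh(z\theta)=\Im(F\,dz)$.

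For a real unit vector $e$, the Herglotz theorem gives $c_e\ge0$ and a positive measure $\mu_e$ on $\R$ such that
\begin{equation}\label{herg}
\frac{h(ze)}{\Im z}=c_e+\int\frac{d\mu_e(t)}{|t-z|^2},\qquad F(ze)=c_e+\int\frac{d\mu_e(t)}{(t-z)^2}.
\end{equation}
In particular $h(iRe)/R$ is non-increasing in $R$, and it is bounded uniformly in $e$ for $R\ge1$. By \eqref{harn}, the functions $h(R\zeta)/R$ and $F(R\zeta)$, $R\ge1$, are uniformly bounded on compact subsets of $\Omega_a$.

Consider, for $j\ge0$,
\[
m_j(e)=\frac{h(i2^je)}{2^j}-\frac{h(i2^{j+1}e)}{2^{j+1}}=\int\frac{3\cdot4^j\,d\mu_e(t)}{(t^2+4^j)(t^2+4^{j+1})}.
\]
These functions are non-negative and uniformly Lipschitz on the unit sphere, and $\sum_jm_j(e)\le C$. Thus $m_j^*=\max_em_j(e)$ satisfies $(m_j^*)^n\le C\int m_j(e)\,de$, and $\sum_j(m_j^*)^n<\infty$. Put $k=12n$ and define $\beta(R)>0$ by
\[
\beta(R)^k=\sum_{j\ge0}\big((m_j^*)^n+2^{-j}\big)\min(2^{-j}R,2^j/R).
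\]
Then $\beta$ is bounded, $\beta(R)\to0$ as $R\to\infty$, and $\beta(R)\asymp\beta(R')$ if $R\asymp R'$. Moreover
\begin{equation}\label{beta}
\sum_{j\ge0}\beta(2^j)^k<\infty,\qquad\int\frac{R^2\,d\mu_e(t)}{|t-iR|^4}\le C\beta(R)^{12}\quad(R\ge1).
\end{equation}

We measure the local size of $\mu_e$ by
\[
\kappa(\xi,s)=\big(p(\xi,s)-p(\xi,|\xi|)\big)_+,\qquad p(\xi,s)=h(\xi+ise_\xi)/s,
\]
with $\kappa(0,s)=0$. This function is continuous and non-increasing in $s$, and it vanishes for $s\ge|\xi|$. For $s\le R=|\xi|$,
\[
\kappa(\xi,s)=\int\frac{(R^2-s^2)\,d\mu_{e_\xi}(t)}{((t-R)^2+s^2)((t-R)^2+R^2)} .
\]
Hence, for $R\ge1$,
\begin{align}
\kappa(\xi,s)&\le C\beta(R)^{12}R^2/s^2,\label{k1}\\
\kappa(\xi,s')&\le2(s/s')^2\kappa(\xi,s)\qquad(s'\le s\le R/2).\label{k2}
\end{align}
We have $\omega(\xi)\le s'(C+\kappa(\xi,s'))$ for $s'\ge1$. Taking $s'=1+s\,\kappa(\xi,s)^{1/2}$ we obtain
\begin{equation}\label{om}
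\omega(\xi)\le C\big(1+s\,\kappa(\xi,s)^{1/2}\big)\quad\text{if }1\le s\le|\xi|/2,\ \kappa(\xi,s)\le1 .
\end{equation}
The function $\omega$ is locally bounded, and \eqref{om} with $s=|\xi|/2$ shows that $\omega(\xi)=o(|\xi|)$ at infinity.

We also need a local version of \eqref{herg}. Let $e$ be a real unit vector with $|e-e_\xi|\le3a/4$, and let $\rho=a|\xi|/10$. By \eqref{phi}, the half-disc $\{\xi+te:|t|<\rho,\ \Im t>0\}$ lies in $\Omega_a$. The map $t\mapsto t/(1+t^2/\rho^2)$ takes it conformally onto the upper half-plane. So there are $c'\ge0$ and a positive measure $\mu$ such that, for $0<s<\rho$,
\begin{equation}\label{g}
g(s):=\frac{h(\xi+ise)}{s^*}=c'+\int\frac{d\mu(t)}{t^2+(s^*)^2},\qquad s^*=\frac s{1-s^2/\rho^2}.
\end{equation}
In particular, $g$ is non-increasing.

\subsection{The linear part}
The next lemma allows us to apply Harnack's inequality to $\kappa$.

\begin{lem}\label{lin}
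Let $\xi_0\in\R^n$, let $R=|\xi_0|$ be large enough, and put $\beta=\beta(R)$. There is a real linear form $\ell$ such that $h_0(\zeta)=h(\zeta)-\ell(\eta)$ is positive on
\[
\Pi=\{\xi+i\eta:\ |\xi-\xi_0|<\beta R,\ 0<|\eta|<\beta R,\ |e_\eta-e_{\xi_0}|<a/10\},
\]
and $h_0(\xi+ise_\xi)\asymp s(\kappa(\xi,s)+\beta)$ for $|\xi-\xi_0|<\beta R$, $0<s<\beta R$.
\end{lem}
\begin{proof}
Let $|z|\le2R$ and $\Im z\ge\beta R/2$. Then $|t-z|\ge c\beta|t-iR|$ for real $t$. By \eqref{herg}, \eqref{beta} and the Cauchy--Schwarz inequality, for every real unit vector $e$,
\begin{multline}\label{real}
|F(ze)-F(iRe)|+\Big|\frac{h(ze)}{\Im z}-F(iRe)\Big|\\
\le\frac C{\beta^2}\int\frac{R\,d\mu_e(t)}{|t-iR|^3}\le C\beta^4 .
\end{multline}

Now let $z\theta\in\Omega_{a/8}$, with $z$ as above and $\theta$ not real. We can write $\theta=\theta(it_0)$, where $t_0>0$, $\theta(t)=e\cos t+e'\sin t$, and $e,e'$ are real and orthonormal. In the strip $0\le\Im t\le2t_0$ we have $|\Im\theta(t)|=\sinh\Im t\le3|\Im\theta|$, so $z\theta(t)$ and $iR\theta(t)$ lie in $\Omega_{a/2}$. The corresponding curve from $z\theta(\Re t)$ to $z\theta(t)$ has length at most $C\Im z$. Thus \eqref{harn} and \eqref{real} show that $F(z\theta(t))-F(iR\theta(t))$ is bounded by $C$ in the strip, and by $C\beta^4$ for real $t$. The three lines theorem yields
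\[
|F(z\theta)-F(iR\theta)|\le C\beta^2 .
\]
For real $\theta$ this is contained in \eqref{real}. The same estimate applies at every point of the segment from $iR$ to $z$. Integrating along it, we get
\[
h(z\theta)=h^\sharp(z\theta)+O(\beta^2R),\quad h^\sharp(z\theta)=h(iR\theta)+\Im\big(F(iR\theta)(z-iR)\big).
\]

With the branch of $z$ which is close to $R$, the function $h^\sharp$ is pluriharmonic and $O(R)$ on a complex ball of radius $cR$ about $\xi_0$. At the real points of this ball it is $O(\beta^4R)$, by \eqref{real} with $z=iR$. Let $\ell_1(\eta)=\eta\cdot\nabla_\eta h^\sharp(\xi_0)$, a linear form of norm at most $C$.

If $|\xi-\xi_0|<\beta R$ and $e$ is a unit vector with $|e-e_{\xi_0}|<a/10$, then $\xi+i\beta Re\in\Omega_{a/8}$ by \eqref{phi}, and Taylor's formula gives
\begin{equation}\label{top}
h(\xi+i\beta Re)/(\beta R)=\ell_1(e)+O(\beta).
\end{equation}
By the monotonicity in \eqref{g}, $h\ge\ell_1(\eta)-C\beta|\eta|$ on $\Pi$. So, with $\ell(\eta)=\ell_1(\eta)-C'\beta\,e_{\xi_0}\cdot\eta$ and $C'$ large, we have $h_0\ge\beta|\eta|$ on $\Pi$. Finally, \eqref{top} and \eqref{k1} give
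\[
h_0(\xi+ise_\xi)/s=p(\xi,s)-p(\xi,\beta R)+O(\beta)=\kappa(\xi,s)+O(\beta).
\]
As the left-hand side is at least $\beta$, the lemma follows.
\end{proof}

We next consider the behaviour at infinity. By \eqref{herg}, $F(Rze)\to c_e$ as $R\to\infty$. The points $ze$ with $e$ real form a uniqueness set for holomorphic functions on $\Omega_a$. By Vitali's theorem, $F(Rz\theta)$ therefore converges locally uniformly to a holomorphic function $F_\infty(\theta)$, which is independent of $z$ and real for real $\theta$. Integrating along rays we find that
\begin{equation}\label{lim}
h(R\zeta)/R\to h_\infty(\zeta):=\Im(zF_\infty(\theta))\quad\text{locally uniformly on }\Omega_a .
\end{equation}
We set
\[
q=(h-h_\infty)/y .
\]
This function is invariant under conjugation. Near a real point, on the side $\xi\cdot\eta>0$, both $y$ and $h_\infty$ are restrictions of real analytic functions which are homogeneous of degree one and vanish for $\eta=0$. Hence, for $e$ as in \eqref{g} and $s\le c|\xi|$,
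\begin{equation}\label{flat}
\Big|\frac{f(\xi+ise)}s\Big|\le C,\qquad\Big|\frac d{ds}\frac{f(\xi+ise)}s\Big|\le\frac C{|\xi|}\qquad(f=y,\ h_\infty).
\end{equation}

\begin{lem}\label{low}
We have $\liminf q(\zeta)\ge0$ as $|\zeta|\to\infty$ in $\Omega_{a/2}$.
\end{lem}
\begin{proof}
Fix a small $\eps>0$. For $|\eta|\ge\eps|\xi|$ we use \eqref{lim}. Otherwise we may assume $\xi\cdot\eta>0$, and then $|e_\eta-e_\xi|\le3a/4$ by \eqref{phi}. Using \eqref{g}, \eqref{lim} and \eqref{flat} with $e=e_\eta$, we get
\[
h(\zeta)/|\eta|\ge g(\eps|\xi|)\ge h_\infty(\zeta)/|\eta|-C\eps-o(1).
\]
Now let $\eps\to0$.
\end{proof}

\subsection{Two estimates for $\kappa$}
Put $\kappa_+(\xi,s)=\kappa(\xi,s)+\beta(|\xi|+s)$.

\begin{lem}\label{two}
There is $R_*$ such that the following holds.
\begin{itemize}
\item[(i)] If $s\ge R_*$ and $|\xi'-\xi|\le s$, then $\kappa_+(\xi',s)\asymp\kappa_+(\xi,s)$.
\item[(ii)] Let $\Lambda\ge2$, and let $\zeta\in\Omega_{a/40}$ satisfy $y\ge R_*$ and $q(\zeta)\le1$. Then
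\[
\kappa_+(\xi,y)\le C\kappa(\xi,\Lambda y)+C_\Lambda\big(|\eta\cdot\nabla_\eta q|+\beta(|\zeta|)\big),
\]
where $C$ does not depend on $\Lambda$.
\end{itemize}
\end{lem}
\begin{proof}
Let $R=|\xi|$ and $\beta=\beta(R)$.

(i) By symmetry it suffices to bound $\kappa(\xi',s)$ from above. If $s\le\beta R/2$, we apply Harnack's inequality to the function $h_0$ of Lemma \ref{lin}, with $\xi_0=\xi$. Let $s>\beta R/2$. If $|\xi'|\le s$, then $\kappa(\xi',s)=0$. Otherwise $|\xi'|\asymp R+s$ and $s\ge c\beta(|\xi'|)|\xi'|$, and \eqref{k1} gives $\kappa(\xi',s)\le C\beta(R+s)$.

(ii) Let $s=|\eta|$. If $\Lambda s>\beta R/2$, then either $R\le y$ and $\kappa(\xi,y)=0$, or \eqref{k1} gives $\kappa(\xi,y)\le C_\Lambda\beta(|\zeta|)$.

Let $\Lambda s\le\beta R/2$. We may assume $\xi\cdot\eta>0$, so that $|e_\eta-e_\xi|\le a/20$. Harnack's inequality in $\Pi$ gives, uniformly in $\Lambda$,
\[
\frac{h_0(\xi+i\eta)}s\asymp\kappa_+(\xi,y),\qquad\frac{h_0(\xi+i\Lambda\eta)}{\Lambda s}\asymp\kappa_+(\xi,\Lambda y).
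\]
Take $e=e_\eta$ in \eqref{g}. Since $q(\zeta)\le1$, we have $g(\Lambda s)\le g(s)\le C$. The difference of the two quotients above is therefore $g(s)-g(\Lambda s)+O(\beta^2)$. By \eqref{g},
\[
g(s)-g(\Lambda s)\le2\Lambda^2s^2\int\frac{d\mu(t)}{(t^2+(s^*)^2)^2}\le\Lambda^2s|g'(s)| .
\]
Finally $g=(1-s^2/\rho^2)(qy+h_\infty)/s$, so \eqref{flat} gives $s|g'(s)|\le C|\eta\cdot\nabla_\eta q|+C\beta$.
\end{proof}

\section{Construction of the multiplier}\label{SEC:mu}

We construct two plurisubharmonic functions and glue them together. The first lives on an open set $U\subset\Omega_a$ on which $\kappa$ is small. The second is defined near $\R^n$ and in the non-radial directions, and it is smaller than $-\omega$ on $\R^n$.

We denote the Levi form by $\Lv f(w)=\sum\partial_j\bar\partial_lf\,w_j\bar w_l$. If $u_1,u_2,\dots$ are real pluriharmonic functions, then
\begin{equation}\label{chain}
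\Lv\big(\Psi(u_1,u_2,\dots)\big)(w)=\sum_{j,l}\Psi_{jl}\,(w\cdot\partial u_j)\overline{(w\cdot\partial u_l)} .
\end{equation}
Note that $w\cdot\partial y=\theta\cdot w/2i$. Also $\Lv|\eta|(w)=|w^\perp|^2/(4|\eta|)$, where $w=w_0e_\eta+w^\perp$ and $w^\perp\cdot\eta=0$.

Let $\tau>0$ be small. The constants $C,c$ below do not depend on $\tau$, nor on the radius $R_0$, which is taken large depending on $\tau$. On $\Omega_{a/40}\cap\{y>R_0/2\}$ we consider
\begin{equation}\label{Xi}
\Xi=\tau^{-k}G+L\tau^{-k}H+L\sqrt\psi+\frac{R_0}y+L\Big(\frac{|\eta|}y-1\Big).
\end{equation}
Here $L\ge1$ will be a large constant. We now define the non-negative smooth functions $G$, $H$ and $\psi$. We abbreviate $\beta=\beta(|\zeta|)$ and $\kappa_+=\kappa_+(\xi,y)$.

\subsection{First term}
Let $\chi\ge0$ be smooth on $\R^n$, with integral $1$ and support in $\{|\xi|\le1/2\}$. Let $\vartheta\ge0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set
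\begin{align*}
J(\xi,s)&=\int\kappa(\xi-s\xi',s)^k\chi(\xi')\,d\xi',\\
G&=\int_0^\infty\Big(\frac sy\Big)^{1/2}\vartheta\Big(\frac sy\Big)J(\xi,s)\frac{ds}s .
\end{align*}
We have $J(\xi,s)=0$ for $s\ge2|\xi|$. By Lemma \ref{two}(i) and the monotonicity of $\kappa$,
\begin{equation}\label{J}
|\partial_\xi^\alpha J(\xi,s)|\le Cs^{-|\alpha|}\kappa_+^k\qquad(s\ge y,\ |\alpha|\le2).
\end{equation}
Regard $yG$ as a function of $(\xi,y)$. By \eqref{J}, $\partial_y^2(yG)=-G/(4y)+O(\kappa_+^k/y)$, and all its other second derivatives are $O(\kappa_+^k/y)$. So \eqref{chain} gives
\begin{equation}\label{LG}
y\Lv(yG)(w)\le-\tfrac1{16}G|\theta\cdot w|^2+C\kappa_+^k|w|^2 .
\end{equation}
With $G_+=G+(|\zeta|/y)^{1/2}\beta^k$ we also have
\begin{equation}\label{dec}
\kappa_+(\xi,s)^k\le C(y/s)^{1/2}G_+\qquad(y\le s\le|\zeta|).
\end{equation}
Indeed, for $s\ge4y$ we restrict the integral defining $G$ to $[s/2,s]$. On this interval $J+\beta^k\ge c\kappa(\xi,s)^k$, by Lemma \ref{two}(i) and monotonicity. The case $s\le4y$ follows from \eqref{k2} if $8y\le|\xi|$, and from \eqref{k1} otherwise.

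\subsection{Second term}
For $\Im z>0$ define $H_0(z)>0$ by
\[
H_0(z)^2=\frac1{\Im z}\Re\frac z{z+i}=\frac{1+|z|^2/\Im z}{|z+i|^2}=\frac1\pi\int\frac{t^2}{1+t^2}\frac{dt}{|t-z|^2},
\]
and put $H=\sum_{j\ge0}\beta(2^j)^kH_0(2^{-j}z)$. By \eqref{beta} the series converges locally uniformly, together with its derivatives. Since $H_0(2^{-j}z)^2\le1+|z|/y$, dominated convergence shows that $H\to0$ as $|z|\to\infty$ with $|z|/y$ bounded.

The function $yH_0$ is the geometric mean of two positive harmonic functions, and
\[
\Delta(yH_0)=-\tfrac14yH_0^{-3}|\nabla H_0^2|^2\le0 .
\]
For $1\le|z|\le2$ the formulae above give $H_0^2\asymp y^{-1}$ and $|\partial_yH_0^2|\asymp y^{-2}$. Keeping only the term of the series with $1\le2^{-j}|z|<2$, we obtain
\begin{equation}\label{LH}
H\ge c\Big(\frac{|\zeta|}y\Big)^{1/2}\beta^k,\qquad y\Lv(yH)(w)\le-c\Big(\frac{|\zeta|}y\Big)^{1/2}\beta^k|\theta\cdot w|^2 .
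\end{equation}

\subsection{Third term}
Let $\psi=q/\tau+(100L)^{-2}$. By Lemma \ref{low}, for large $R_0$ the pluriharmonic function $y\psi$ is positive on $\Omega_{a/2}\cap\{|\zeta|>R_0/4\}$. Harnack's inequality and \eqref{chain} give
\begin{equation}\label{Lpsi}
y|\nabla\psi|\le C\psi,\qquad y\Lv(y\sqrt\psi)(w)=-\tfrac14\psi^{-3/2}y^2|w\cdot\partial\psi|^2 .
\end{equation}

\subsection{The set $U$}
Let $U$ be the open set where $\Xi$ is defined and $\Xi<1$. If $L$ is large, then $y>R_0$ and $\varphi<a/50$ on $U$. Thus $\Xi$ is continuous on $\overline U$, and $\Xi=1$ on $\partial U$. By \eqref{LH},
\begin{equation}\label{onU}
G_+\le C\tau^k,\qquad\psi\le1,\qquad q\le1\qquad\text{on }\overline U .
\end{equation}

\begin{proposition}\label{psh}
There are constants $L$ and $L_1$, independent of $\tau$ and $R_0$, such that $L_1|\eta|-y\Xi$ is plurisubharmonic on $U$.
\end{proposition}
\begin{proof}
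In this proof $C$ and $c$ do not depend on $L$. By \eqref{LG}, \eqref{LH} and \eqref{Lpsi}, on $U$ the quantity $y\Lv(y\Xi-L|\eta|)(w)$ is at most
\[
-c\tau^{-k}(G_++L\beta^k)|\theta\cdot w|^2-\tfrac L4y^2|w\cdot\partial\psi|^2+C\tau^{-k}\kappa_+^k|w|^2 .
\]
Let $\delta=|\eta\cdot\nabla_\eta\psi|$. Then $\delta\le C$ and $y|e_\eta\cdot\partial\psi|\ge\delta/4$. Also $|\theta\cdot e_\eta|\ge1/2$, because $z\,\theta\cdot\eta=y\Re z+i|\eta|^2$. We insert $w=w_0e_\eta+w^\perp$ and use the inequality $|\alpha+\alpha'|^2\ge\frac12|\alpha|^2-|\alpha'|^2$. In view of \eqref{dec}, \eqref{Lpsi} and \eqref{onU}, the expression above is at most
\begin{equation}\label{br}
-\big[c\tau^{-k}G_++cL(\delta^2+\tau^{-k}\beta^k)-C\tau^{-k}\kappa_+^k\big]|w_0|^2+C_L|w^\perp|^2 .
\end{equation}
By Lemma \ref{two}(ii), \eqref{dec} and $\delta^k\le C\delta^2$,
\[
\tau^{-k}\kappa_+^k\le C\Lambda^{-1/2}\tau^{-k}G_++C_\Lambda(\delta^2+\tau^{-k}\beta^k).
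\]
We choose first $\Lambda$ and then $L$ so large that the bracket in \eqref{br} is non-negative. The remaining term is bounded by a constant multiple of $y\Lv|\eta|(w)$.
\end{proof}

From now on $L$ and $L_1$ are fixed, and constants may depend on them. Let $\varrho=(|\zeta|^2+R_1^2)^{1/2}$. Uniformly in $R_1$ we have
\begin{equation}\label{eta2}
\Lv(|\eta|^2/\varrho)(w)=\big(\tfrac12+O(|\eta|/\varrho)\big)|w|^2/\varrho .
\end{equation}
Fix $c_0\in(0,1/2)$ such that the right-hand side is at least $|w|^2/(4\varrho)$ for $|\eta|\le c_0\varrho$, and put $R_1=100R_0/c_0$. Fix $a_1\in(0,a/50)$ such that $\varphi\le a_1$ implies $L(|\eta|/y-1)\le1/50$. Define the closed set
\[
\T=\{\zeta\in\C^n:\ |\eta|\ge c_0\varrho,\ \varphi\le a_1\}.
\]
On $\T$ each of the last two terms in \eqref{Xi} is at most $1/50$. As $R_0\to\infty$, the functions $G$, $H$ and $q$ tend to zero uniformly on $\T$. For $G$ this follows from \eqref{J} and \eqref{k1}, and for $q$ from \eqref{lim}. So, for $R_0$ large,
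\begin{equation}\label{TU}
\T\subset U\quad\text{and}\quad\Xi\le1/8\ \text{ on }\T .
\end{equation}

The weight $\omega$ grows slowly around the real part of each point of $\overline U$. To state this, put $\gamma=1-1/(4k)$ and
\[
f_{\xi'}(\xi)=|\xi-\xi'|^2\big(|\xi|^2+|\xi'|^2+R_1^2\big)^{-1/2}.
\]

\begin{lem}\label{slow}
Let $\zeta'=\xi'+i\eta'\in\overline U$ and $y'=y(\zeta')$. Then for all $\xi\in\R^n$,
\[
\omega(\xi)\le C\sqrt\tau\,\Big(y'\big(1+|\xi-\xi'|/y'\big)^\gamma+f_{\xi'}(\xi)\Big).
\]
\end{lem}
\begin{proof}
Let $s=y'+|\xi-\xi'|$, so that $s\ge R_0$. We take $R_0$ so large that $\sqrt\tau R_0\ge1$ and $\omega(\xi)\le\sqrt\tau(|\xi|+R_0)$ for all $\xi$.

If $s\le|\xi|/2$, then $s\le|\xi'|$. By Lemma \ref{two}(i), \eqref{dec} and \eqref{onU},
\[
\kappa(\xi,s)\le C\kappa_+(\xi',s)\le C\tau(y'/s)^{1/(2k)}\le1,
\]
and the claim follows from \eqref{om}.

If $s>|\xi|/2$, then $\omega(\xi)\le3\sqrt\tau s$ and $|\xi|+|\xi'|+R_1\le Cs$. Either $s\le2y'$, or $|\xi-\xi'|\ge s/2$ and hence $s\le Cf_{\xi'}(\xi)$. The claim follows in both cases.
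\end{proof}

\subsection{Gluing}

\begin{proposition}\label{glue}
For every $\sigma>0$ there are a continuous plurisubharmonic function $v$ on $\C^n$ and a constant $C_\sigma$ such that
\[
-\sigma|\zeta|-C_\sigma\le v(\zeta)\le\sigma|\zeta-\xi_0|-\omega(\xi_0)\qquad\text{for all }\zeta\in\C^n,\ \xi_0\in\R^n .
\]
\end{proposition}
\begin{proof}
We first construct a function which is strictly plurisubharmonic off $\T$. Let $\Theta_0=(|\eta|^2+y^2)^{1/2}$. Off the hypersurface $\{\zeta^2=0\}$ it is locally equal to $|\Im(\zeta,z)|$, where $z$ is a branch of $\sqrt{\zeta^2}$. Being continuous, it is plurisubharmonic on $\C^n$. Where it is smooth, $\Lv\Theta_0(w)=|W^\perp|^2/(4\Theta_0)$, with
\[
(w,\theta\cdot w)=t(\eta,\Im z)+W^\perp,\qquad W^\perp\cdot(\eta,\Im z)=0 .
\]
The product of $(\zeta,-z)$ with $(w,\theta\cdot w)$ is zero, and its product with $(\eta,\Im z)$ is $i\varphi^2|\eta|^2$. Hence $|t|\varphi^2|\eta|^2\le2|\zeta||W^\perp|$. It follows that $\Lv\Theta_0(w)\ge c|w|^2/\varrho$ if $\varphi\ge a_1$ and $|\eta|\ge c_0\varrho$.

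Off $\T$ we have $\varrho\le C(|\xi|+R_1)$, because $|\xi|\ge\varphi|\eta|$. So the second derivatives of $f_{\xi'}$ are $O(1/\varrho)$ there, uniformly in $\xi'$. In view of \eqref{eta2}, we can choose constants $C_1$ and $C_2$ such that, with
\[
\Theta=C_1|\eta|^2/\varrho+C_2\Theta_0,
\]
all the functions $\Theta(\zeta)-f_{\xi'}(\xi)$ are plurisubharmonic off $\T$. Here the hypersurface $\{\zeta^2=0\}$ is again removable by continuity. Note that $0\le\Theta\le C|\eta|$.

The function $v_*(t)=|\Im t|-\Re(1+|\Im t|-i\Re t)^\gamma$ is Lipschitz on $\C$ and harmonic off $\R$. It is subharmonic, since its normal derivative on either side of $\R$ is $1-\gamma\Re(1-it)^{\gamma-1}\ge0$. For real $t$ we have $v_*(t)\le-c(1+|t|)^\gamma$. Define
\[
v_0(\zeta)=\Theta(\zeta)+\sup_{\zeta'\in\overline U}\Big[y'\sum_{j=1}^nv_*\Big(\frac{\zeta_j-\xi_j'}{y'}\Big)-f_{\xi'}(\xi)\Big].
\]
The functions in brackets are non-positive on $\R^n$, and their Lipschitz constants are at most $C$. Hence $v_0$ is continuous on $\C^n$ and plurisubharmonic off $\T$. By Lemma \ref{slow}, there are $c_1>0$ independent of $\tau$ and a constant $C_\tau$ such that, for all real $\xi_0$,
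\begin{equation}\label{v0}
-C|\zeta|-C_\tau\le v_0(\zeta)\le C|\zeta-\xi_0|-c_1\tau^{-1/2}\omega(\xi_0).
\end{equation}
For $\zeta\in\overline U$ we take $\zeta'=\zeta$ in the supremum and $\xi_0=\xi$ in \eqref{v0}. This gives $|v_0|\le C_3y$ on $\overline U$.

Now set $v_1=4C_3y(\frac12-\Xi)$ on $\overline U$. Then $v_1<v_0$ on $\partial U$, and $v_1>v_0$ on $\T$ by \eqref{TU}. Let $\tilde v=\max(v_0,v_1)$ on $U$ and $\tilde v=v_0$ elsewhere. Thus $\tilde v=v_0$ near $\partial U$ and $\tilde v=v_1$ near $\T$. By Proposition \ref{psh}, the function
\[
v=c_1^{-1}\sqrt\tau\,\big(\tilde v+4C_3L_1|\eta|\big)
\]
is continuous and plurisubharmonic on $\C^n$. Since $v_0\le\tilde v\le v_0+3C_3|\eta|$, the required bounds follow from \eqref{v0} when $\tau$ is small enough.
\end{proof}

We use the following theorem of H\"ormander \cite[Theorem 4.4.2]{Ho}. If $\Psi$ is plurisubharmonic on $\C^n$ and $f$ is a $\bar\partial$-closed $(0,1)$-form with $\int|f|^2e^{-\Psi}<\infty$, then $\bar\partial w=f$ has a solution with
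\[
\int|w|^2e^{-\Psi}(1+|\zeta|^2)^{-2}\le\int|f|^2e^{-\Psi}.
\]

\begin{proof}[Proof of Theorem \ref{mult}]
Let $v$ be given by Proposition \ref{glue}, and take $\rho>\max(C_\sigma,2)/\sigma$. On the sphere $|\zeta|=\rho$,
\[
-2\sigma\Re\zeta^2/\rho\le4\sigma|\eta|-2\sigma\rho<v+4\sigma|\eta| .
\]
Let $v_2$ be the maximum of $v+4\sigma|\eta|$ and $-2\sigma\Re\zeta^2/\rho$ for $|\zeta|\le\rho$, and let $v_2=v+4\sigma|\eta|$ elsewhere. Then $v_2$ is plurisubharmonic, $v_2\le5\sigma|\eta|$, and $v_2\ge-1$ for $|\zeta|\le1/\sigma$.

Fix a smooth function $\chi_1$, supported in the unit ball of $\C^n$ and equal to $1$ near $0$. We solve $\bar\partial w=\bar\partial\chi_1$ with $\Psi=2v_2(\zeta/\sigma)+2n\log|\zeta|$. The right-hand side of H\"ormander's estimate is bounded by a constant $C_n$ depending only on $n$, and the singularity of $\Psi$ forces $w(0)=0$. So $\Phi(\zeta)=(\chi_1-w)(\sigma\zeta)$ is entire and $\Phi(0)=1$. By the mean value inequality,
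\[
|\Phi(\zeta)|\le C_n(1+\sigma|\zeta|)^{n+2}\exp\sup_{|\zeta'-\zeta|\le1/\sigma}v_2(\zeta').
\]
The supremum is at most $5+5\sigma|\eta|$. For $\zeta=\xi$ real and $|\xi|>\rho+1/\sigma$, it is at most $5-\omega(\xi)$.

By the Paley--Wiener theorem, $\Phi(\zeta)\widehat\chi(\sigma\zeta)$ is the Fourier transform of a smooth function $\phi$ supported in $\{|x|\le6\sigma\}$, and $\widehat\phi$ has the required decay. Moreover $|\widehat\phi|$ is bounded independently of $\sigma$ on $\R^n$ and on the ball $\{|\zeta|\le1/\sigma\}$. Since $\widehat\phi(0)=1$, the Schwarz lemma gives $|\widehat\phi(\zeta)-1|\le C\sigma|\zeta|$ on this ball. It remains to take $\sigma=1/(6j)$.
\end{proof}

\section{Solvability results}\label{SEC:wp}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{mult} with $h=30h_A$, where $h_A$ is given by \eqref{hA}. By dominated convergence, $\phi_j*g\to g$ in every Sobolev space when $g\in C_0^\infty$. The supports stay within distance $1/j$ of the support of $g$. This proves (i).

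For $\zeta\in\C^n$ let $\widehat u(t,\zeta)$ solve the Fourier transformed equation with data $\widehat\phi_j\widehat f_1$ and $\widehat\phi_j\widehat f_2$. It is entire in $\zeta$. Gronwall's lemma, applied to $((1+|\zeta|)\widehat u,\partial_t\widehat u)$, shows that it is of exponential type uniformly in $t$.

For real $\xi$ with $|\xi|\ge1$ we take the infimum over $s$ in Proposition \ref{energy}. For $|\xi|\le1$ we use Gronwall's lemma directly. This gives, for every $l$,
\begin{align*}
|\widehat u(t,\xi)|+|\partial_t\widehat u(t,\xi)|&\le C(1+|\xi|)^{3/2}e^{\omega(\xi)}|\widehat\phi_j(\xi)|\big(|\widehat f_1(\xi)|+|\widehat f_2(\xi)|\big)\\
&\le C_{j,l}(1+|\xi|)^{-l}\big(|\widehat f_1(\xi)|+|\widehat f_2(\xi)|\big).
\end{align*}
Thus $u$ is a solution which belongs to $C^1([0,T];H^s)$ for all $s$ and satisfies the estimate in (ii). By the Paley--Wiener theorem its support is compact. The solution is unique, because the Fourier transform of any compactly supported solution solves the same ordinary differential equation. The last assertion follows from (i) and (ii).
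\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take disjoint intervals $[t_j-\eps_j,t_j+\eps_j]\subset(0,T)$ with $t_j\to T$. On the $j$-th interval put
\[
b(t)=\big(2(c^2+\eps_j^2)\big)^{1/2}\sin\big(\pi N_j(t-t_j)/\eps_j\big),
\]
where $N_j$ is a positive integer, and put $b=0$ elsewhere. Then $b$ is bounded, and it is continuous if $c=0$. The Fourier transform of \eqref{mixed} is
\[
v''-2ib\xi v'-(b^2-c^2)\xi^2v=0 .
\]
Let $E_\pm(\xi)$ be the propagators for $V=(v,v')$ from $t_j$ to $t_j\pm\eps_j$. As $N_j\to\infty$, the functions $b$ and $b^2-c^2$ tend weakly-$*$ on the $j$-th interval to $0$ and $\eps_j^2$. Since the system is linear, $E_\pm$ converge locally uniformly in $\xi$ to the propagators of $v''=\eps_j^2\xi^2v$. In particular $E_++E_-\to2\cosh(\eps_j^2\xi)I$. We can therefore fix $N_j$ so that every solution satisfies
\begin{equation}\label{dip}
|V(t_j,\xi)|\le4e^{-\eps_j^2|\xi|}\sup_{t}|V(t,\xi)|\qquad\text{for }|\xi|\le\exp(j/\eps_j^2).
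\end{equation}

Suppose that $u\ne0$ is a compactly supported solution. After mollifying in $x$ and normalising, $V=(\widehat u,\partial_t\widehat u)$ is entire and $|V(t,\zeta)|\le e^{\sigma|\Im\zeta|}$ for some $\sigma$. There is a real $\xi_0$ with $V(0,\xi_0+i)\ne0$. By the differential equation, $|V(t,\xi_0+i)|$ is then bounded away from zero on $[0,T]$. On the other hand, the Poisson inequality and \eqref{dip} give
\[
\log|V(t_j,\xi_0+i)|\le\sigma+\frac1\pi\int\frac{\log|V(t_j,\xi)|}{1+(\xi-\xi_0)^2}\,d\xi\le C-c'j,
\]
with $C$ and $c'>0$ independent of $j$. This is a contradiction for large $j$.
\end{proof}

We end with a comment on the scope of the results.

\begin{remark}
The functions $\phi_j$ depend on the coefficients themselves, and not only on their regularity. Theorem \ref{main} does not assert well-posedness in a class of ultradifferentiable functions, so it is consistent with the counterexamples of \cite{CDS,CC}.

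The lower bound in \eqref{H}, beyond $A\ge0$, was used only in Lemma \ref{diss}. That lemma fails, for example, for $A(t,\xi)=a_1(t)\xi_1^2+a_2(t)\xi_2^2$ if $a_1/a_2$ is unbounded. We do not know whether Theorem \ref{main} holds in dimensions $n\ge2$ under the sole assumption $A\ge0$.
\end{remark}

\end{document}
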